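# Prescribing and counting magic angles in the chiral model of bilayer graphene

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral model of twisted bilayer graphene depends on a coupling $\alpha$ and an interlayer potential $U$. The couplings giving a flat band at zero energy form a discrete set $\mathcal A(U)\subset\mathbb C$. Zworski has asked whether this set is infinite for every non-zero potential with the symmetries of the bilayer, and whether its counting function can be bounded below for generic potentials. We answer the first question negatively and determine all finite possibilities. A finite set equals $\mathcal A(U)$ for some smooth $U\neq0$ exactly when it is symmetric about both coordinate axes and misses the imaginary axis. There is even a real-analytic potential with no magic angles. We answer the second question positively. We exhibit a potential $W$ whose magic set is a shifted lattice. For every $U$, and all real $t$ outside a set of capacity zero, the counting function of $\mathcal A(U+tW)$ then attains the maximal order $r^2$ along a sequence of radii. The idea is to design potentials for which the zero mode equation can be solved exactly.

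## I. INTRODUCTION

### A. Outline

Electrons in two graphene sheets with a small relative twist are described by the continuum model of Bistritzer and MacDonald (BM) [1]. At special twists, called magic angles, its Fermi velocity drops to zero. Tarnopolsky, Kruchkov and Vishwanath (TKV) [2] isolated a chiral limit in which a zero of the Fermi velocity produces an exactly flat band. This limit involves a coupling $\alpha$, proportional to the reciprocal of the twist, and an interlayer potential $U$. TKV's argument uses only the symmetries of $U$, and the BM potential is just the lowest harmonic with these symmetries. One would therefore like to know which features of the set $\mathcal A(U)$ of magic couplings are forced by symmetry.

Watson and Luskin [3] proved that the BM potential has a real magic coupling. They expanded the symmetry-protected zero mode in powers of $\alpha$, inside the rotation-invariant subspace, and so approximated the numerator of the Fermi velocity by a polynomial. They controlled the remainder by separating finitely many low frequencies from the high ones, and then located a zero.

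Becker, Embree, Wittsten and Zworski [4] identified $\mathcal A(U)$ with the reciprocal spectrum of a non-normal compact operator. Becker, Humbert and Zworski [5] used traces of this operator to show that $\mathcal A(U)$ is infinite for the BM potential. They also showed that it is either empty or infinite for a large class of trigonometric polynomials. Zeng [6] has computed the first trace for further potentials. None of these results gives a rate of growth.

Zworski's survey [7, §7] raises two questions about general potentials. Is $\mathcal A(U)$ infinite for every non-zero $U$? Is there a lower bound to accompany the upper bound $Cr^2$ on the number of magic couplings in a disc of radius $r$, at least for generic $U$? A different problem of the survey, about non-chiral tunnelling, was recently settled by Huang and Stubbs [8].

In this work we answer both questions. A polynomial is chosen first, and the potential is built so that the numerator of the Fermi velocity equals it and the zero mode expansion has no remainder. This determines all finite magic sets (Theorem II.1). For a second family of potentials the expansion sums to a theta function (Theorem II.2). A singular value bound, together with subharmonicity, carries the resulting quadratic growth over to generic potentials (Theorem II.3). The limits of the method are described in Remarks II.2 and II.3.

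### B. Sources of the methods

No step is computer-assisted. The flat band criterion is due to TKV, and its proof below follows ideas of [2, 4, 9]. Lemma IV.2 is Routh's classical algorithm [10]. Section IV.C uses a spectral curve and a Baker–Akhiezer function in the manner of Hitchin [11] and Krichever [12]. Passing from one example to generic potentials by subharmonicity is Christiansen's strategy for scattering resonances [13], suggested for the present problem in [7]. Lemma V.2 is a variant of a theorem of Vesentini [14].

## II. STATEMENT OF RESULTS

### A. The chiral model with a general interlayer potential

We use the coordinates of [7]. Let
$$\omega=e^{2\pi i/3},\qquad \Lambda=\mathbb Z+\omega\mathbb Z,\qquad \chi(\gamma)=e^{\frac{4\pi i}{3}\operatorname{Re}\gamma}\quad(\gamma\in\Lambda).$$
The character $\chi$ takes values in $\{1,\omega,\bar\omega\}$, and $\chi(\omega\gamma)=\chi(\bar\gamma)=\chi(\gamma)$. Given a unitary character $\theta$ of $\Lambda$, a function $F$ has *multiplier* $\theta$ if $F(z+\gamma)=\theta(\gamma)F(z)$ for all $\gamma\in\Lambda$.

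**Definition II.1.** A potential $U\in C^\infty(\mathbb C)$ is *admissible* if it has multiplier $\chi$ and
$$U(\omega z)=\omega U(z),\qquad \overline{U(\bar z)}=-U(-z).\tag{1}$$

The chiral Hamiltonian is
$$H(\alpha)=\begin{pmatrix}0&D(\alpha)^*\\ D(\alpha)&0\end{pmatrix},\qquad D(\alpha)=-2i\partial_{\bar z}+\alpha V_U,\qquad V_U=\begin{pmatrix}0&U(z)\\ U(-z)&0\end{pmatrix}.$$
The Bloch space $L^2_\theta$ consists of the locally square integrable pairs $(\psi_1,\psi_2)$ with multipliers $\theta$ and $\theta\bar\chi$. The characters $\theta=1$ and $\theta=\chi$ are the two moiré Dirac points.

**Definition II.2.** A number $\alpha\in\mathbb C$ is *magic* if $D(\alpha)$ has a non-zero kernel in every $L^2_\theta$, that is, if $H(\alpha)$ has a flat band at zero energy. It has *multiplicity* $m$ if all these kernels have dimension $m$. The set of magic numbers is $\mathcal A(U)$, and
$$N_U(r)=\#\{\alpha\in\mathcal A(U):|\alpha|\le r\}$$
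counts them without multiplicity.

### B. Finite magic sets and lower bounds for generic potentials

Let $z_*=-i/\sqrt3$ be a stacking point, and let $\sigma$ be the Weierstrass function of $\Lambda$. Our potentials are built from the meromorphic function
$$s(z)=e^{4\pi iz/3}\,\frac{\sigma(z_*-z)}{\sigma(z_*+z)}.$$
Two of them are
$$U_\emptyset=\frac{1-|s|^2}{(1+|s|^2)^3}\,\overline{s'},\qquad W_\beta=\frac{12|s|^2(1-\beta s^3)}{(1+|s|^2)^4}\,\overline{s'}\quad(0<\beta<1).\tag{2}$$
Both are admissible and real-analytic, as we show in Section IV.

**Theorem II.1.** *A finite set $S\subset\mathbb C$ equals $\mathcal A(U)$ for some non-zero admissible $U$ if and only if*
$$S=-S=\bar S,\qquad S\cap i\mathbb R=\emptyset.\tag{3}$$
*The potential can be chosen so that every point of $S$ has multiplicity one. For $S=\emptyset$ one can take $U=U_\emptyset$.*

In particular, any finite list of positive numbers is the complete list of positive magic couplings of some potential.

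**Theorem II.2.** *Let $\mathsf K,\mathsf K'$ be the complete elliptic integrals of modulus $\beta$. Then*
$$\mathcal A(W_\beta)=\{(2m+1)\mathsf K+in\mathsf K':m,n\in\mathbb Z\}.$$
*The multiplicity is one for even $n$ and two for odd $n$. Hence $N_{W_\beta}(r)=\pi r^2/(2\mathsf K\mathsf K')+O(r)$.*

**Theorem II.3.** *Let $U$ be any admissible potential, and let $W=W_\beta$ with $\beta$ fixed.*

1. *For all $t\in\mathbb R$ outside a set of logarithmic capacity zero,*
$$0<\limsup_{r\to\infty}r^{-2}N_{U+tW}(r)<\infty.$$
2. *For almost every $t\in\mathbb R$ and every $\varepsilon>0$,*
$$N_{U+tW}(r)\ge r^2(\log r)^{-2-\varepsilon}\quad\text{for all sufficiently large }r.$$

The first two theorems are proved by computing the Fermi velocity. A *protected mode* is a non-zero solution $\psi\in L^2_1$ of $D(\alpha)\psi=0$ with $\psi(\omega z)=\psi(z)$. Set
$$w(\psi)=\psi_1(z)\psi_1(-z)+\psi_2(z)\psi_2(-z).\tag{4}$$
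This does not depend on $z$. The Fermi velocity of [2, 3] is $|w(\psi)|$ divided by the mean of $|\psi|^2$. Theorem II.1 rests on three propositions.

**Proposition II.1.** *Let $U$ be admissible and $\alpha\in\mathbb C$. A protected mode exists. For any protected mode $\psi$, the following are equivalent:*

- *$w(\psi)=0$;*
- *$\alpha$ is magic;*
- *$D(\alpha)$ has a non-zero kernel in $L^2_\theta$ for some $\theta\notin\{1,\chi\}$.*

**Proposition II.2.** *For every admissible $U$, the set $\mathcal A(U)$ satisfies (3).*

**Proposition II.3.** *Let $E$ be a real polynomial of degree $n\ge1$, with $E(0)=1$ and all roots in $\operatorname{Re}\alpha<0$. There is a non-zero admissible potential with protected modes*
$$\psi^\alpha=\sum_{j=0}^{2n}\alpha^j\Psi^j\quad(\alpha\in\mathbb C),\qquad w(\psi^\alpha)=E(\alpha)E(-\alpha).$$
*All its magic couplings have multiplicity one. The potential $U_\emptyset$ has protected modes with $w(\psi^\alpha)=1$ for all $\alpha$.*

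*Proof of Theorem II.1.* Necessity is Proposition II.2. Propositions II.1 and II.3 give $\mathcal A(U_\emptyset)=\emptyset$. If $S\ne\emptyset$ satisfies (3), put
$$E(\alpha)=\prod_{a\in S,\ \operatorname{Re}a<0}(1-\alpha/a).$$
This polynomial is real, and the zero set of $E(\alpha)E(-\alpha)$ is $S$. The same two propositions finish the proof. ∎

**Remark II.1** (Baire genericity). The condition $|\mathcal A(U)|\ge n$ is open in the supremum norm, because non-zero eigenvalues of the compact operator (11) persist under small perturbations. By Theorem II.3, the potentials with infinitely many magic couplings therefore form a dense $G_\delta$ set in the smooth topology.

**Remark II.2** (Finite-range hopping). Theorem II.1 shows that the alternative "empty or infinite" of [5] does not extend to all smooth potentials. We do not decide whether a non-zero admissible trigonometric polynomial can have a finite magic set.

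**Remark II.3** (The BM potential and real couplings). Theorem II.3 applies to arbitrarily small real-analytic perturbations of the BM potential, but does not say whether $t=0$ is exceptional. It also counts complex couplings. For $W_\beta$ itself, the real magic couplings form an exact arithmetic progression. TKV observed an approximate version of this pattern numerically for the BM potential.

### C. Structure of paper

Section III proves Propositions II.1 and II.2. Section IV transfers the zero mode equation to the Riemann sphere, and there proves Proposition II.3 and Theorem II.2. Section V proves Theorem II.3. Three lemmas are proved in the appendices.

## III. SYMMETRIES, BLOCH THEORY, AND ZERO MODES FOR A GENERAL POTENTIAL

### A. Zero modes and the Fermi velocity

We use the Riemann–Roch theorem on $\mathbb C/\Lambda$ in the following form. The meromorphic functions with multiplier $\theta$, and with poles bounded by a given effective divisor of degree $m\ge1$, form a space of dimension $m$. We also need to remove weak singularities.

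**Lemma III.1.** *Let $M$ be a smooth matrix function near $0$. A smooth solution of $\partial_{\bar z}\psi=M\psi$ on a punctured neighborhood of $0$, with $\psi=O(|z|^{-1/2})$, extends to a smooth solution.*

*Proof.* Let $\vartheta_\varepsilon$ vanish on $|z|\le\varepsilon$ and equal one on $|z|\ge2\varepsilon$, with $|\nabla\vartheta_\varepsilon|\le C/\varepsilon$. Then $\int|\nabla\vartheta_\varepsilon||\psi|=O(\varepsilon^{1/2})$. So the equation holds across $0$ in the sense of distributions, and elliptic regularity applies. ∎

*Proof of Proposition II.1.* Let $\mathcal H_j\subset L^2_1$ be the subspace on which $\psi(\omega z)=\omega^j\psi(z)$. Both terms of $D(\alpha)$ map $\mathcal H_j$ to $\mathcal H_{j+1}$. On $L^2_1$, the constant $(1,0)\in\mathcal H_0$ spans both the kernel of $D(0)$ and the orthogonal complement of its range. Thus $D(0):H^1_{\rm loc}\cap\mathcal H_0\to\mathcal H_1$ has index one. The potential is a compact perturbation, so a protected mode $\psi$ exists for every $\alpha$.

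Since $V_U$ has trace zero, the determinant of two solutions of $D(\alpha)\psi=0$ is entire. For Bloch solutions it is bounded, hence constant. The function
$$\tilde\psi(z)=(\psi_2(-z),-\psi_1(-z))$$
is a solution in $L^2_\chi$, and $\det(\tilde\psi,\psi)=w(\psi)$. So (4) is constant.

We have $\omega z_*=z_*+1+\omega$ and $\chi(1+\omega)\neq1$. Rotation invariance then forces $\psi_2(\pm z_*)=0$, and
$$w(\psi)=\psi_1(z_*)\psi_1(-z_*).\tag{5}$$

Suppose $w(\psi)=0$. By (5), $\psi$ vanishes at a point $z_0$. For any $\theta$, choose a meromorphic $F\ne0$ with multiplier $\theta$ and at most simple poles, all on $z_0+\Lambda$. Then $F\psi$ is bounded, and by Lemma III.1 it is a non-zero solution in $L^2_\theta$. So $\alpha$ is magic.

Suppose $w(\psi)\ne0$, and let $\psi'\in L^2_\theta$ be a solution with $\theta\notin\{1,\chi\}$. The constants $\det(\psi',\psi)$ and $\det(\psi',\tilde\psi)$ have the non-trivial multipliers $\theta\bar\chi$ and $\theta$, so they vanish. Since $\psi$ and $\tilde\psi$ are independent at every point, $\psi'=0$. ∎

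**Lemma III.2.** *Suppose a protected mode $\psi$ vanishes exactly on $z_0+\Lambda$, and $|\psi|\asymp|z-z_0|^m$ near $z_0$ for an integer $m\ge1$. Then $\alpha$ is magic of multiplicity $m$.*

*Proof.* For any solution $\psi'\in L^2_\theta$, the constant $\det(\psi',\psi)$ vanishes at $z_0$. Hence $\psi'=F\psi$ off $z_0+\Lambda$, where $F$ is holomorphic, has multiplier $\theta$, and has poles of order at most $m$. Conversely, every such $F$ gives a solution by Lemma III.1. Riemann–Roch gives the dimension. ∎

### B. Reflection symmetry and the imaginary axis

*Proof of Proposition II.2.* Conjugation by $\operatorname{diag}(1,-1)$ changes the sign of $\alpha$, so $\mathcal A(U)=-\mathcal A(U)$. Put $\psi^\dagger(z)=\overline{\psi(-\bar z)}$. By (1),
$$(D(\alpha)\psi)^\dagger=D(-\bar\alpha)\psi^\dagger.$$
The map $\dagger$ sends $L^2_\theta$ onto $L^2_{\theta'}$, where $\theta'(\gamma)=\theta(\bar\gamma)$, and it preserves rotation invariance. Hence $\mathcal A(U)=-\overline{\mathcal A(U)}$.

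Now let $\alpha\in i\mathbb R$, and let $\psi$ be a protected mode. Then $\psi^\dagger$ is a protected mode for the same $\alpha$. One of $\psi+\psi^\dagger$ and $i(\psi-\psi^\dagger)$ is non-zero, so we may assume $\psi=\psi^\dagger$. For real $z$ this says $\psi(-z)=\overline{\psi(z)}$, and therefore
$$w(\psi)=|\psi_1(z)|^2+|\psi_2(z)|^2\qquad(z\in\mathbb R).$$

If $\alpha$ were magic, $\psi$ would vanish on the whole real line. Choose $n$ distinct points of $[0,1)$, and multiply $\psi$ by the elliptic functions having at most simple poles at these points and no other poles. By Riemann–Roch and Lemma III.1, this gives an $n$-dimensional space of solutions in $L^2_1$. Since $n$ is arbitrary, this contradicts the ellipticity of $D(\alpha)$. ∎

## IV. EXACT SUMMATION OF THE ZERO MODE EXPANSION

### A. Reduction to the Riemann sphere

For a lattice $\Gamma$ of cell area $|\Gamma|$, the Weierstrass function satisfies
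$$\sigma_\Gamma(z+\gamma)=\pm e^{\eta_\Gamma(\gamma)(z+\gamma/2)}\sigma_\Gamma(z),\qquad \eta_\Gamma(z)=c_\Gamma z+\pi\bar z/|\Gamma|.\tag{6}$$
Here $c_\Gamma$ is a constant, the sign depends only on $\gamma$, and the form of $\eta_\Gamma$ is Legendre's relation. Rotation symmetry gives $c_\Lambda=0$.

**Lemma IV.1.** *The function $s$ has multiplier $\bar\chi$, simple zeros on $z_*+\Lambda$, simple poles on $-z_*+\Lambda$, and no other zeros or poles. Moreover*
$$s(\omega z)=s(z),\qquad s(-z)=1/s(z)=\overline{s(\bar z)}.$$

*Proof.* By (6) and $|\Lambda|=\sqrt3/2$, the multiplier is $e^{4\pi i(\gamma+\bar\gamma)/3}=\chi(\gamma)^2=\bar\chi(\gamma)$. The zeros, the poles and the identity $s(-z)=1/s(z)$ can be read from the definition. The functions $s(\omega z)$ and $\overline{s(-\bar z)}$ have the same multiplier, zeros and poles as $s$, and all three equal $1$ at $0$. They coincide by Liouville's theorem. ∎

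**Definition IV.1.** A *profile* is a function $f\in C^\infty(\mathbb C)$ with $f(\omega\zeta)=f(\zeta)=\overline{f(\bar\zeta)}$, such that
$$f^\vee(\zeta):=\bar\zeta^{-2}f(1/\zeta)$$
extends smoothly to $\zeta=0$. Its potential is $U_f=f(s)\,\overline{s'}$.

We associate to a profile the system
$$2i\partial_{\bar\zeta}\phi_1=\alpha f\phi_2,\qquad 2i\partial_{\bar\zeta}\phi_2=\alpha f^\vee\phi_1.\tag{7}$$

**Proposition IV.1.** *The potential $U_f$ is admissible, and it is real-analytic if $f$ and $f^\vee$ are. Let $\phi\neq0$ be a smooth solution of (7) on the sphere minus a finite set. Suppose that $\phi=O(d^{-1/2})$, where $d$ is the spherical distance to that set, and that*
$$\phi_1(\omega\zeta)=\phi_1(\zeta),\qquad \phi_2(\omega\zeta)=\omega\phi_2(\zeta).\tag{8}$$
*Then $\phi$ extends smoothly to the sphere, $\psi=\phi\circ s$ is a protected mode, and*
$$w(\psi)=\phi_1(0)\phi_1(\infty)=\phi_1(1)^2+\phi_2(1)^2.$$

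*Proof.* Differentiating the identities of Lemma IV.1 shows that $s'$ has multiplier $\bar\chi$ and that
$$s'(\omega z)=\bar\omega s'(z),\qquad s'(-z)=s'(z)/s(z)^2=-\overline{s'(\bar z)}.$$
Hence $U_f$ has multiplier $\chi$, satisfies (1), and obeys
$$U_f(-z)=f^\vee(s(z))\,\overline{s'(z)}.$$
This last formula gives the regularity of $U_f$ at the poles of $s$.

In the coordinate $1/\zeta$, system (7) has the smooth coefficients $-f^\vee$ and $-f$. So $\phi$ extends by Lemma III.1. The chain rule gives $D(\alpha)\psi=0$. Lemma IV.1 and (8) give the remaining properties of a protected mode. The two formulas for $w(\psi)$ are (5), and (4) at $z=0$. ∎

### B. Potentials for which the expansion terminates

Consider radial profiles
$$f(\zeta)=|\zeta|^{-2}A(x),\qquad x=\log|\zeta|,$$
with $A$ real and $A(x)=O(e^{-2|x|})$. Then $f^\vee=(\zeta/\bar\zeta)A(-x)$. The ansatz
$$\phi=\big(p(x),\,-i\zeta q(x)\big)$$
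satisfies (8). Since $\partial_{\bar\zeta}x=1/(2\bar\zeta)$, it turns (7) into
$$p'=-\alpha A(x)\,q,\qquad q'=\alpha A(-x)\,p.\tag{9}$$

We take the solution of the Volterra equations
$$p(x)=1+\alpha\int_x^\infty A(y)q(y)\,dy,\qquad q(x)=-\alpha\int_x^\infty A(-y)p(y)\,dy.$$
Iterating them produces the expansion of the zero mode in powers of $\alpha$. It is the expansion of [3], normalized at a stacking point instead of by its mean. Since $A$ is integrable, it converges for every $\alpha$ to a bounded solution, and $q=O(e^{-2x})$ as $x\to+\infty$. Thus $\phi$ is bounded, and Proposition IV.1 yields protected modes with
$$w(\psi^\alpha)=p(0)^2-q(0)^2=\lim_{x\to-\infty}p(x).\tag{10}$$

The following lemma is proved in Appendix A.

**Lemma IV.2.** *Let $E$ be as in Proposition II.3. There are $c_1,\dots,c_n>0$ such that the polynomials*
$$F_{-1}=0,\qquad F_0=1,\qquad F_j=F_{j-2}+c_j\alpha F_{j-1}$$
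*satisfy $E=F_n+F_{n-1}$. Each $F_j$ has the parity of $j$.*

*Proof of Proposition II.3.* Choose disjoint compact intervals $I_1,\dots,I_n\subset(0,\infty)$, numbered from right to left. Choose real smooth functions $a_j$, supported in $I_j$, with $\int a_j=c_j$. Put
$$A(x)=\sum_{j\text{ even}}a_j(x)-\sum_{j\text{ odd}}a_j(-x).$$
Since $A$ has compact support, $f$ is a non-zero profile.

We solve (9) from right to left, starting from $(p,q)=(1,0)$. The solution is constant between the intervals. Crossing $I_j$ has the following effect.

- For odd $j$, $p$ is unchanged and $q$ becomes $q+c_j\alpha p$.
- For even $j$, $q$ is unchanged and $p$ becomes $p+c_j\alpha q$.

So $p(0)$ is the even one, and $q(0)$ the odd one, of $F_n$ and $F_{n-1}$. By (10) and Lemma IV.2,
$$w(\psi^\alpha)=\big(p(0)+q(0)\big)\big(p(0)-q(0)\big)=E(\alpha)E(-\alpha).$$
On each of the $2n$ intervals $\pm I_j$, only one of the two coefficients in (9) is active. The degree in $\alpha$ therefore rises by at most one per interval, and $\psi^\alpha$ has degree at most $2n$.

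The pair $(p,q)$ never vanishes, and $\phi(\infty)=(1,0)$. At a magic $\alpha$, (10) shows that $\phi=(0,c\zeta)$ near $\zeta=0$, with $c\ne0$. So $\phi$ has exactly one zero, which is simple. Lemma III.2 gives multiplicity one.

Finally, $U_\emptyset=U_f$ with
$$f=\frac{1-|\zeta|^2}{(1+|\zeta|^2)^3},\qquad f^\vee=-\zeta^2f,\qquad A(x)=-\frac{\sinh x}{4\cosh^3x}.$$
Both $f$ and $f^\vee$ are real-analytic. Because $A$ is odd, (9) gives $(p^2-q^2)'=0$. Hence $w(\psi^\alpha)=1$. ∎

### C. A lattice of magic angles

*Proof of Theorem II.2.* We have $W_\beta=U_f$ with
$$f=(1-\beta\zeta^3)\rho,\qquad f^\vee=\frac{\zeta^3-\beta}{\zeta}\,\rho,\qquad \rho=\frac{12|\zeta|^2}{(1+|\zeta|^2)^4}.$$
Both $f$ and $f^\vee$ are real-analytic, and $\int_{\mathbb C}\rho=2\pi$. The ratio $f/f^\vee$ is meromorphic. This lets us diagonalize (7) without creating derivative terms.

*Step 1: the spectral curve.* Let $\Gamma=2\mathsf K\mathbb Z+2i\mathsf K'\mathbb Z$ and $\tau(u)=\beta\operatorname{sn}^2(u;\beta)$. This is an even elliptic function of order two for $\Gamma$, and
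$$\tau'^2=4\tau(\beta-\tau)(1-\beta\tau).$$
At the half periods $0,\ \mathsf K,\ \mathsf K+i\mathsf K',\ i\mathsf K'$ it takes the values $0,\ \beta,\ 1/\beta,\ \infty$.

Call $\zeta$ *exceptional* if $\zeta^3$ is one of these four values. For other $\zeta$, the equation $\tau(u)=\zeta^3$ has two solutions $\pm u(\zeta)$ modulo $\Gamma$. They are locally holomorphic, with $u'=3\zeta^2/\tau'(u)$. Put
$$\nu=\frac{i\tau'(u)}{2\zeta(\zeta^3-\beta)}.$$
Then $\nu$ changes sign with $u$, and
$$\nu^2=\frac{\zeta(1-\beta\zeta^3)}{\zeta^3-\beta}=\frac f{f^\vee},\qquad \frac{\nu f^\vee}{2i}=\frac{3\rho}{4u'}.$$

*Step 2: a scalar equation.* On $\mathbb C/\Gamma$ define
$$b(u)=\frac{3\rho(\zeta)}{4|u'(\zeta)|^2}=\frac{4|\zeta|\,|\beta-\zeta^3|\,|1-\beta\zeta^3|}{(1+|\zeta|^2)^4},\qquad \zeta^3=\tau(u).$$
This function is well defined, even, bounded, and smooth away from the half periods. A generic $u$ corresponds to three values of $\zeta$, and a generic $\zeta$ to two values of $u$. Therefore
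$$\int_{\mathbb C/\Gamma}b=\frac23\cdot\frac34\int_{\mathbb C}\rho=\pi.$$
So $\partial_{\bar u}\varphi=b-\pi/|\Gamma|$ has a $\Gamma$-periodic solution. It lies in $W^{1,4}$, hence is continuous, and it is smooth away from the half periods. Set
$$B(u)=\frac{\sigma_\Gamma(u-\mathsf K-\alpha)}{\sigma_\Gamma(u-\mathsf K)}\,e^{\alpha\eta_\Gamma(u)+\alpha\varphi(u)}.$$
By (6), $B$ is $\Gamma$-periodic. Away from the half periods it satisfies $\partial_{\bar u}B=\alpha bB$.

*Step 3: the protected mode.* Define $\phi$ by
$$B(\pm u(\zeta))=\phi_1\pm\nu\phi_2.$$
This does not depend on the choice of branch. It satisfies (8), because $\nu$ is $1/\zeta$ times a function of $u$. By Steps 1 and 2,
$$2i\partial_{\bar\zeta}B(\pm u)=\pm2i\alpha\,\overline{u'}\,b\,B(\pm u)=\pm\alpha\nu f^\vee B(\pm u).$$
Adding and subtracting these equations gives (7), since $\nu$ is locally holomorphic and $\nu^2f^\vee=f$.

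Let $d$ be the distance to the exceptional points. Near $\zeta^3=\beta$ we have $|u-\mathsf K|\asymp d^{1/2}$, so $B=O(d^{-1/2})$, while $1/\nu$ is bounded. Near the other exceptional points, $B$ is bounded and $1/\nu=O(d^{-1/2})$. Thus Proposition IV.1 applies. By continuity of $B$,
$$w(\psi)=\phi_1(0)\phi_1(\infty)=B(0)\,B(i\mathsf K').$$
The first factor vanishes exactly for $\alpha\in\mathsf K+\Gamma$, and the second exactly for $\alpha\in\mathsf K+i\mathsf K'+\Gamma$. Proposition II.1 now gives the formula for $\mathcal A(W_\beta)$.

*Step 4: multiplicities.* Let $\alpha$ be magic. Then $B$ has a pole at $\mathsf K$ and exactly one zero, at $0$ or at $i\mathsf K'$. If $\phi$ vanished at a point with $\zeta^3=\beta$, then $B$ would be bounded near $\mathsf K$, which is false. At every other finite point $\nu$ is bounded, so a zero of $\phi$ is a zero of $B$. Also $\phi_1(\infty)=B(i\mathsf K')$. Hence $\phi$ has exactly one zero.

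If that zero is $\zeta=0$, then $B(u)=cu(1+o(1))$ with $c\neq0$, while $|u|\asymp|\zeta|^{3/2}$ and $|\nu|\asymp|\zeta|^{1/2}$. So $|\phi_2|\asymp|\zeta|$ and $|\phi|\asymp|\zeta|$.

If the zero is $\infty$, put $d=1/|\zeta|$. Then $|u-i\mathsf K'|\asymp d^{3/2}$ and $|\nu|\asymp d^{-1/2}$, so $|\phi_2|\asymp d^2$. Also $\phi_1=O(d^{3/2})$, which implies $\phi_1=O(d^2)$ because $\phi_1$ is smooth. Lemma III.2 gives the multiplicities one and two in the two cases. ∎

## V. LOWER BOUNDS FOR GENERIC POTENTIALS

### A. Estimate of the high frequencies

Fix $\theta\notin\{1,\chi\}$. Then $D(0)$ is invertible on $L^2_\theta$, and
$$T_U=D(0)^{-1}V_U\tag{11}$$
is compact. By Proposition II.1 we recover the characterization of [4]: $\alpha$ is magic exactly when $-1/\alpha$ is an eigenvalue of $T_U$.

**Lemma V.1.** *List non-zero eigenvalues of $T_U$ by decreasing modulus, each at most as often as its algebraic multiplicity, and pad the list with zeros. Then*
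$$|\lambda_1\cdots\lambda_n|\le(C_0\|U\|_\infty)^n\,n^{-n/2},$$
*with $C_0$ independent of $U$ and $n$. In particular, $N_U(r)\le C_0^2\|U\|_\infty^2r^2$.*

*Proof.* The operator $D(0)$ is diagonal in the basis of plane waves. Its eigenvalues form two translates of a lattice, neither containing $0$. Let $\Pi$ project onto the $n-1$ lowest frequencies. The remaining frequencies have modulus at least $c\sqrt n$, so
$$\|T_U-\Pi T_U\|\le\|U\|_\infty/(c\sqrt n).$$
This bounds the $n$th singular value. By Weyl's inequality [15, Ch. 1], $|\lambda_1\cdots\lambda_n|$ is at most the product of the first $n$ singular values. Now use $n!\ge(n/e)^n$, and for the last claim $|\lambda_n|^n\le|\lambda_1\cdots\lambda_n|$. ∎

### B. Subharmonicity in the amplitude of the perturbation

Consider a pencil $T_0+tT_1$ of compact operators, with $t\in\mathbb C$. We recall the following from analytic perturbation theory [16, II.§1 and VII.§1.3]. For $t\ne t_0$ close to $t_0$, a non-zero eigenvalue at $t_0$ splits into a constant number of distinct eigenvalues. These are locally holomorphic in $t$, and they converge to the original eigenvalue as $t\to t_0$.

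Call this constant the *splitting number*. It lies between one and the algebraic multiplicity. Let $\lambda_1(t),\lambda_2(t),\dots$ be the non-zero eigenvalues at $t$, ordered by decreasing modulus, repeated according to their splitting numbers, and padded with zeros.

**Lemma V.2.** *For $t$ outside a countable set, all splitting numbers equal one. The function $\sum_{j\le n}\log|\lambda_j(t)|$ is subharmonic on $\mathbb C$, or identically $-\infty$.*

The proof is in Appendix B. We apply the lemma to $T_U+tT_W$, and set
$$h_n(t)=\frac1n\sum_{j\le n}\log|\lambda_j(t)|+\frac12\log n.$$
For $t\neq0$ we have $T_U+tT_W=t(T_W+t^{-1}T_U)$. Applying the lemma to the second pencil shows that $h_n(t)-\log|t|$ extends subharmonically to $t=\infty$. By Theorem II.2, $T_W$ has at least $n$ distinct eigenvalues of modulus at least $c/\sqrt n$. Therefore
$$\big(h_n-\log|t|\big)\big|_{t=\infty}\ge-C_1,\tag{12}$$
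with $C_1$ independent of $n$. In Appendix C we deduce the following.

**Lemma V.3.** *For all $n$ and $M$, $\operatorname{cap}\{t\in\mathbb C:h_n(t)\le-M\}\le e^{C_1-M}$.*

The capacity of a Borel set is the supremum of the capacities of its compact subsets. We use three standard facts [17, Chs. 3 and 5].

- Capacity is continuous along increasing unions of Borel sets.
- A countable union of Borel sets of capacity zero has capacity zero.
- A Borel subset of $\mathbb R$ has Lebesgue measure at most four times its capacity.

*Proof of Theorem II.3.* The upper bound is in Lemma V.1. We discard the countable set of Lemma V.2. For the remaining real $t$, the non-zero $\lambda_j(t)$ correspond to distinct points of $\mathcal A(U+tW)$.

Let $k\ge2$ be an integer, and suppose $h_{km}(t)>-M$. Lemma V.1, with $C=C_0\|U+tW\|_\infty$, gives
$$e^{-kmM}(km)^{-km/2}\le\prod_{j\le km}|\lambda_j(t)|\le C^m\,m^{-m/2}\,|\lambda_m(t)|^{(k-1)m}.$$
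Taking roots, we obtain
$$N_{U+tW}\big(C'e^{kM/(k-1)}\sqrt m\,\big)\ge m,\tag{13}$$
where $C'$ does not depend on $m$ or $M$.

For part 1, take $k=2$ and let $Z=\{t:h_{2m}(t)\to-\infty\text{ as }m\to\infty\}$. For each $M$,
$$Z\subset\bigcup_{m_0}\ \bigcap_{m\ge m_0}\{h_{2m}\le-M\}.$$
The union is increasing, so $\operatorname{cap}Z\le e^{C_1-M}$ by Lemma V.3. Hence $\operatorname{cap}Z=0$. For $t\notin Z$, (13) holds with a fixed $M$ for infinitely many $m$. This proves part 1.

For part 2, take $m=2^j$ and $M=(1+1/k)\log j$. By Lemma V.3, the real $t$ with $h_{km}(t)\le-M$ form a set of measure at most $4e^{C_1}j^{-1-1/k}$. These measures are summable in $j$. By the Borel–Cantelli lemma and (13), almost every $t$ satisfies
$$N_{U+tW}\big(C'j^{\kappa}2^{j/2}\big)\ge2^j\quad\text{for all large }j,\qquad \kappa=\frac{k+1}{k-1}.$$
Given a large $r$, choose the largest $j$ with $C'j^\kappa2^{j/2}\le r$. Then $j=O(\log r)$, and so
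$$N_{U+tW}(r)\ge2^j\ge c\,r^2(\log r)^{-2\kappa}.$$
We intersect the sets of full measure over all $k$. Since $\kappa\to1$ as $k\to\infty$, part 2 follows. ∎

## Appendix A: Proof of Lemma IV.2

We use induction on $n$, starting from $E=1=F_0+F_{-1}$. For $n\ge1$, $E$ is a product of linear and quadratic factors with positive coefficients. So all its coefficients are positive.

Write $E=P+Q$, where $P$ has the parity of $n$ and $Q$ has the opposite parity. Then $\deg Q=n-1$. Let $c>0$ be the ratio of the leading coefficients of $P$ and $Q$, and put
$$E_\lambda=(P-\lambda\alpha Q)+Q,\qquad 0\le\lambda\le c.$$
On the imaginary axis, one of the two summands is real and the other is imaginary. A root of $E_\lambda$ on that axis would thus be a root of both $Q$ and $P$, hence of $E$. So there is no such root.

For $\lambda<c$ the degree is constant, and by continuity the roots stay in the open left half-plane. By Hurwitz's theorem the roots of $E_c$ lie in the closed left half-plane, and hence in the open one.

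The polynomial $E_c$ has degree $n-1$ and $E_c(0)=1$. By induction and parity, $Q=F_{n-1}$ and $P-c\alpha Q=F_{n-2}$. With $c_n=c$, we get $P=F_n$. ∎

## Appendix B: Proof of Lemma V.2

Fix $t_0$ and $\varepsilon>0$. For $t$ near $t_0$, every eigenvalue of modulus at least $\varepsilon$ comes from one of the finitely many eigenvalues at $t_0$ of modulus greater than $\varepsilon/2$. For $t\ne t_0$, these give distinct, non-zero, locally holomorphic branches $\mu_1(t),\dots,\mu_l(t)$. Each branch has splitting number one.

So the parameters with an eigenvalue of modulus at least $\varepsilon$ and splitting number greater than one form a discrete set. Letting $\varepsilon$ tend to zero along a sequence proves the first claim.

For the second claim, put
$$g_\varepsilon(t)=\sum_{j\le n}\log\max(|\lambda_j(t)|,\varepsilon).$$
By the definition of the splitting numbers, $g_\varepsilon$ is continuous at $t_0$. In a punctured neighborhood of $t_0$,
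$$g_\varepsilon=\max_{J\subset\{1,\dots,l\},\ |J|\le n}\Big(\sum_{j\in J}\log|\mu_j|+(n-|J|)\log\varepsilon\Big).$$
Locally this is a maximum of finitely many harmonic functions. A continuous function that is subharmonic off one point is subharmonic. Thus $g_\varepsilon$ is subharmonic on $\mathbb C$. It decreases to $\sum_{j\le n}\log|\lambda_j|$ as $\varepsilon\downarrow0$, which proves the claim. ∎

## Appendix C: Proof of Lemma V.3

Let $X\subset\{h_n\le-M\}$ be compact and of positive capacity. Let $\Omega$ be the component containing $\infty$ of its complement in the sphere, and let $G\ge0$ be the Green function of $\Omega$ with pole at $\infty$. Then $G$ is harmonic on $\Omega\setminus\{\infty\}$, and $G-\log|t|$ is harmonic near $\infty$, with value $-\log\operatorname{cap}X$ there [17, §5.2].

The function $h_n-G$ is therefore subharmonic on all of $\Omega$. By upper semicontinuity of $h_n$, its upper limit at each boundary point is at most $-M$. The maximum principle at $\infty$, together with (12), gives
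$$-C_1+\log\operatorname{cap}X\le-M.\qquad∎$$

## References

[1] R. Bistritzer and A. H. MacDonald, Moiré bands in twisted double-layer graphene, *Proc. Natl. Acad. Sci. USA* 108 (2011), 12233–12237.

[2] G. Tarnopolsky, A. J. Kruchkov and A. Vishwanath, Origin of magic angles in twisted bilayer graphene, *Phys. Rev. Lett.* 122 (2019), 106405.

[3] A. B. Watson and M. Luskin, Existence of the first magic angle for the chiral model of bilayer graphene, *J. Math. Phys.* 62 (2021), 091502.

[4] S. Becker, M. Embree, J. Wittsten and M. Zworski, Mathematics of magic angles in a model of twisted bilayer graphene, *Probab. Math. Phys.* 3 (2022), 69–103.

[5] S. Becker, T. Humbert and M. Zworski, Integrability in the chiral model of magic angles, *Comm. Math. Phys.* 403 (2023); arXiv:2208.01620.

[6] H. Zeng, Trace formulas for TBG, arXiv:2609.13080.

[7] M. Zworski, Mathematical results on the chiral models of twisted bilayer graphene (with an appendix by M. Yang and Z. Tao), *J. Spectr. Theory* 14 (2024), 1063–1107.

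[8] Z. Huang and K. D. Stubbs, Exactly flat bands beyond the chiral limit in Bistritzer–MacDonald Hamiltonians, arXiv:2608.31147.

[9] S. Becker, T. Humbert and M. Zworski, Fine structure of flat bands in a chiral model of magic angles, arXiv:2208.01628.

[10] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2, Chelsea, 1959, Ch. XV.

[11] N. Hitchin, Stable bundles and integrable systems, *Duke Math. J.* 54 (1987), 91–114.

[12] I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, *Russian Math. Surveys* 32:6 (1977), 185–213.

[13] T. Christiansen, Several complex variables and the distribution of resonances in potential scattering, *Comm. Math. Phys.* 259 (2005), 711–728.

[14] E. Vesentini, On the subharmonicity of the spectral radius, *Boll. Un. Mat. Ital.* (4) 1 (1968), 427–429.

[15] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

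[16] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1995.

[17] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
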